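\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of absolute regularity for a log-linear model\\
for non-stationary counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the log-linear count process of Leucht and Neumann is
absolutely regular, under their assumptions and with their geometric rate. One backward
induction on Lipschitz constants replaces the maximal coupling of two trajectories.
A two-state example shows that their explicit inequality is false as stated, owing to a
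shift of the lag by one. We prove the corrected inequality, with a constant no larger
than theirs.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation and description of the model}
\label{S1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Counts with a strong trend often fluctuate in proportion to their level.
\citet{LN25} describe such data by rounding down a scale family. Let $Y\geq0$ have a
density~$p$, and write $P_\sigma$ for the law of $\fl{\sigma Y}$, $\sigma>0$.
Starting from a random scale $\sigma_0>0$, the model evolves according to
\begin{subequations}
\label{model}
\begin{align}
X_t\mid\F_{t-1} \,&\sim\, P_{\sigma_t},\\
\sigma_{t+1} \,&=\, f(\sigma_t,X_t)\,e^{C_t}, \qquad t\in\N_0=\{0,1,\ldots\}.
\end{align}
\end{subequations}
Here $f$ is positive, $\F_t$ is generated by $\sigma_0,X_0,C_0,\ldots,X_t,C_t$, and
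$\F_{-1}$ is generated by~$\sigma_0$. The covariate $C_t$ is independent of
$\F_{t-1}\vee\sigma(X_t)$. Its mean may vary freely with~$t$, so arbitrary trends are
allowed. The standard example is the log-linear link $f(\sigma,x)=\sigma^a(x+1)^b$,
which \citet{FT11} used with Poisson distributions.

The main theorem of \citet{LN25} asserts that $(X_t)_{t\in\N_0}$ is absolutely regular at
an explicit geometric rate if $f$ is contractive. Its proof follows a coupling method
developed in \citet{Neu11}, \citet{DN19} and \citet{DLN22}; see \citet{DNT23} for
multivariate processes. Two trajectories are built with a coupling that is both maximal
and order-preserving at every step, and the probability that they differ is split
according to the first time at which they do.

In this note we estimate the conditional probability of a future event directly, as a
function of the current scale. This needs neither the coupling nor the decomposition.
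The device of following a Lipschitz constant through a transition operator is classical.
It goes back to \citet{DF37}; see also \citet{Dob70} and \citet{Nor72}.

Section~\ref{S2} states the result. It differs from the statement in \citet{LN25} by a
shift of the lag, and Section~\ref{S3} shows that a correction is unavoidable.
The proof occupies Section~\ref{S4}, apart from three elementary inequalities
for~$P_\sigma$, which are derived in Section~\ref{S5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absolute regularity of the counts}
\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $k\geq0$ and $n\geq1$, put
\[
\beta^X(k,n) \,=\, E\Big[\sup_{B\in\sigma(X_{k+n},X_{k+n+1},\ldots)}
\big|P(B\mid X_0,\ldots,X_k)-P(B)\big|\Big],
\qquad \beta^X(n)\,=\,\sup_{k\geq0}\beta^X(k,n).
\]
Absolute regularity ($\beta$-mixing) means that $\beta^X(n)\to0$.

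Throughout, distances and Lipschitz constants on $(0,\infty)$ refer to the metric
\[
d(\sigma,\tau)\,=\,|\ln\sigma-\ln\tau|.
\]
Our assumptions are those of \citet{LN25}. For some $a,b\geq0$, the link function and the
covariates satisfy
\begin{subequations}
\label{cond}
\begin{gather}
d\big(f(\sigma,i),f(\tau,j)\big)\,\leq\, a\,d(\sigma,\tau)+b\,d(i+1,j+1)
\qquad\forall\,\sigma,\tau>0,\ i,j\in\N_0, \label{contr}\\
M\,:=\,\sup_t E|C_t-EC_t|\,<\,\infty. \label{covar}
\end{gather}
\end{subequations}
The density $p$ is either
\begin{itemize}
\item[(i)] non-increasing on $[0,\infty)$, in which case $\Gamma:=1$, or
\item[(ii)] differentiable on $(0,\infty)$, in which case
$\Gamma:=\big(1+\int_0^\infty y|p'(y)|\,dy\big)/2$.
\end{itemize}
Let $\gamma=\int_0^\infty\sup_{y\geq x}p(y)\,dx$, so that $\gamma\geq1$, with equality in
case~(i). We abbreviate
\[
\rho=a+b\gamma,\qquad K=\|p\|_\infty+E\ln^+(Y),\qquad
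D=2E|\ln\sigma_0|+\frac{2bK+2M}{1-a-b}.
\]
As in Lemmas~4.1 and~4.2 of \citet{LN25} and their proofs, it is understood that
$\|p\|_\infty$, $\gamma$ and $\Gamma$ are finite and that the model also governs~$X_0$.

\begin{thm}
\label{T1}
Let \eqref{model}, \eqref{cond} and one of {\rm(i)}, {\rm(ii)} hold, with $\rho<1$ and
$E|\ln\sigma_0|+E\ln^+(Y)<\infty$. Then $(X_t)_{t\in\N_0}$ is absolutely regular, and for
all $n\geq1$ (with $0^0=1$),
\begin{equation}
\label{main}
\beta^X(n)\,\leq\,\rho^{n-1}\,\frac{\Gamma}{1-a}\,\big\{(a+b)D+2bK\big\}
\,\leq\,\rho^{n-1}\,\frac{\Gamma}{1-a}\,D.
\end{equation}
\end{thm}

\begin{rem}
The inequality stated in Theorem~2.1 of \citet{LN25} is
\begin{equation}
\label{stated}
\beta^X(n)\,\leq\,\rho^{n}\,\frac{\Gamma}{1-a}\,D.
\end{equation}
We do not prove \eqref{stated}, since it is false; see Section~\ref{S3}. By \eqref{main},
it becomes true with $\beta^X(n+1)$ on the left. One may also keep the lag and delete
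the factor~$b$ in front of~$K$. Indeed,
\[
(a+b)D+2bK\,=\,(a+b)\Big\{2E|\ln\sigma_0|+\frac{2M}{1-a-b}\Big\}+\frac{2bK}{1-a-b}
\]
and $b\leq a+b\leq\rho$, so that \eqref{main} gives
\[
\beta^X(n)\,\leq\,\rho^{n}\,\frac{\Gamma}{1-a}\,
\Big\{2E|\ln\sigma_0|+\frac{2K+2M}{1-a-b}\Big\}.
\]
The statistical applications in \citet{LN25} use only the geometric decay of
$\beta^X(n)$ and are not affected by the correction.
\end{rem}

\begin{rem}
Conditions (i) and (ii) serve only to show that $y\mapsto yp(y)$ has total variation at
most~$2\Gamma$. The theorem therefore holds for any bounded density with this property.
In particular, continuity of~$p$, which is assumed in Lemmas~4.2 and~7.3 of \citet{LN25}
but does not follow from~(i), is not needed.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A counterexample to inequality~\eqref{stated}}
\label{S3}
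%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is not used in the proof. Let $Y$ be uniform on $[0,2]$, and take
\[
\sigma_0=1,\qquad C_t=0,\qquad f(\sigma,x)=\big((x+1)/2\big)^b,\qquad 0<b<1.
\]
All assumptions hold, with $a=M=0$, $\gamma=\Gamma=1$, $\rho=b$ and
$K=\frac12+\frac12\int_1^2\ln y\,dy=\ln2$.

By induction, $\sigma_t\in\{2^{-b},1\}$ and $X_t\in\{0,1\}$ almost surely. Hence
$P(X_0=1)=1/2$ and
\[
E(X_t\mid\F_{t-1})\,=\,1-\frac1{2\sigma_t}\,=\,\frac12-\theta+\theta X_{t-1}
\quad(t\geq1),\qquad\text{where }\ \theta=\frac{2^b-1}{2}\geq\frac{b\ln2}{2}.
\]
Iterating gives $P(X_n=1\mid X_0)-P(X_n=1)=\theta^n(X_0-1/2)$. Thus
\[
\beta^X(n)\,\geq\,\frac12\Big(\frac{b\ln2}{2}\Big)^n,
\qquad\text{whereas}\qquad
\rho^n\,\frac{\Gamma}{1-a}\,D\,=\,\frac{2\ln2}{1-b}\,b^{n+1}.
\]
For $n=1$ and $b=1/10$, these two bounds equal $(\ln2)/40$ and $(\ln2)/45$, which
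contradicts \eqref{stated}. For every fixed~$n$ their ratio tends to infinity as
$b\to0$, so no numerical factor can repair \eqref{stated}. The bound in \eqref{main}
equals $2(\ln2)\,b^n/(1-b)$ and has the correct order in~$b$.

The discrepancy arises at time~$k$. Lemma~4.2 of \citet{LN25} couples the two counts from
time~$k$ onwards, while the proof of their theorem takes them to be independent at that
time. Only $n-1$ contracting steps are then available. The Poisson results of
\citet[Theorem~3.1]{Neu11} and \citet[Theorem~2.1]{DLN22} do have the exponent $n-1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T1}}
\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The assumptions of the theorem are in force from now on. The first lemma takes the place
of the coupling.

\begin{lem}
\label{L1}
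Let $k\geq0$, $n\geq1$, and $B=\{(X_{k+n},\ldots,X_N)\in A\}$ for some $N\geq k+n$ and some
set~$A$. Then $P(B\mid\F_k)=u(\sigma_{k+1})$, where $u\colon(0,\infty)\to[0,1]$ is
Lipschitz with constant $L=\rho^{n-1}\Gamma/(1-a)$.
\end{lem}

\begin{proof}
Put $m=k+n$, $L_t=\rho^{\max\{m-t,0\}}\,\Gamma/(1-a)$ and $H_t=(X_m,\ldots,X_{t-1})$; this
vector is empty for $t\leq m$. We show for $t=N+1,N,\ldots,k+1$ that
\[
P(B\mid\F_{t-1})=u_t(\sigma_t,H_t),\quad\text{where each $u_t(\cdot,h)$ is
$[0,1]$-valued and $L_t$-Lipschitz.}
\]
The case $t=k+1$ is the assertion. For $t=N+1$, take $u_{N+1}(\sigma,h)=\mathbf 1_A(h)$.

Suppose that $u_{t+1}$ is given. Fix~$h$, and write $h_j$ for the value of $H_{t+1}$ when
$H_t=h$ and $X_t=j$. Integrating out first $C_t$ and then $X_t$, we see from \eqref{model}
that we may take
\[
u_t(\sigma,h)=E\,v(\sigma,\fl{\sigma Y}),\qquad\text{where}\quad
v(\sigma,j)=E\,u_{t+1}\big(f(\sigma,j)e^{C_t},h_j\big)\in[0,1].
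\]
Since $d$ is invariant under scaling, \eqref{contr} gives
$|v(\sigma,j)-v(\tau,j)|\leq aL_{t+1}\,d(\sigma,\tau)$. Therefore
\[
|u_t(\sigma,h)-u_t(\tau,h)|\,\leq\, aL_{t+1}\,d(\sigma,\tau)+R,\qquad
R=\big|E\,v(\tau,\fl{\sigma Y})-E\,v(\tau,\fl{\tau Y})\big|.
\]
\begin{itemize}
\item If $t\geq m$, then $R\leq\Gamma\,d(\sigma,\tau)$ by Lemma~\ref{LA}(a), and
$aL_{t+1}+\Gamma=L_t$.
\item If $t<m$, then $h_j$ is empty for all~$j$, so \eqref{contr} also gives
$|v(\tau,i)-v(\tau,j)|\leq bL_{t+1}\,d(i+1,j+1)$. Hence
$R\leq b\gamma L_{t+1}\,d(\sigma,\tau)$ by Lemma~\ref{LA}(b), and
$(a+b\gamma)L_{t+1}=L_t$.\qedhere
\end{itemize}
\end{proof}

The second lemma bounds the spread of $S_t:=f(\sigma_t,X_t)$ by the recursion used for
Lemma~4.1 of \citet{LN25}. Primes denote an independent copy of the whole process.

\begin{lem}
\label{L2}
For all $t\geq0$, we have $E\,d(S_t,S_t')\leq(a+b)D+2bK\leq D$.
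\end{lem}

\begin{proof}
Suppose that $E\,d(\sigma_t,\sigma_t')\leq D$, which is true for $t=0$. Since
$d(\sigma+1,\tau+1)\leq d(\sigma,\tau)$, Lemma~\ref{LA}(c) and the triangle inequality give
$E\,d(X_t+1,X_t'+1)\leq D+2K$. Thus $E\,d(S_t,S_t')\leq(a+b)D+2bK$ by \eqref{contr}.
By \eqref{covar} and the definition of~$D$,
\[
E\,d(\sigma_{t+1},\sigma_{t+1}')\,\leq\,(a+b)D+2bK+2M\,\leq\, D,
\]
which closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $B$, $u$ and $L$ as in Lemma~\ref{L1}. The function $w(s)=E\,u(se^{C_k})$ is again
$L$-Lipschitz, and $P(B\mid\F_{k-1},X_k)=w(S_k)$. In particular $P(B)=E\,w(S_k')$, and so
\begin{align*}
\big|P(B\mid X_0,\ldots,X_k)-P(B)\big|
\,&=\,\big|E\big(w(S_k)-w(S_k')\mid X_0,\ldots,X_k\big)\big|\\
\,&\leq\, L\,E\big(d(S_k,S_k')\mid X_0,\ldots,X_k\big).
\end{align*}
The right-hand side does not involve~$B$, and the events considered form an algebra that
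generates $\sigma(X_{k+n},X_{k+n+1},\ldots)$. For each of the countably many possible values
of $(X_0,\ldots,X_k)$, the monotone class theorem extends the inequality to all $B$ in this
$\sigma$-algebra. Hence $\beta^X(k,n)\leq L\,E\,d(S_k,S_k')$, and Lemma~\ref{L2} yields
\eqref{main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three auxiliary inequalities}
\label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following inequalities are due to \citet[Lemmas~7.1--7.3]{LN25}. Here the first two
come from one identity. Part~(b) keeps their comparison of a sum with~$\gamma$, but no
series has to be differentiated.

\begin{lem}
\label{LA}
For all $\sigma,\tau>0$ and all $g\colon\N_0\to[0,1]$,
\begin{itemize}
\item[\rm(a)] $\big|E\,g(\fl{\sigma Y})-E\,g(\fl{\tau Y})\big|\leq\Gamma\,d(\sigma,\tau)$,
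\item[\rm(b)] $E\,d\big(\fl{\sigma Y}+1,\fl{\tau Y}+1\big)\leq\gamma\,d(\sigma,\tau)$,
\item[\rm(c)] $E\,d\big(\fl{\sigma Y}+1,\sigma+1\big)\leq K$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\sigma\leq\tau$. Let $q(y)=yp(y)$. The substitution $y=j/s$ gives
\begin{equation}
\label{cross}
r_j\,:=\,P(\sigma Y<j\leq\tau Y)\,=\,\int_\sigma^\tau q(j/s)\,\frac{ds}{s},
\qquad j\in\N_0,
\end{equation}
where both sides vanish for $j=0$.

(a) The total variation of $q$ on $[0,\infty)$ is at most~$2\Gamma$. In case~(i), this holds
because $q(y)$ is the difference of $\int_0^yp(x)\,dx$ and $\int_0^y(p(x)-p(y))\,dx$, which
are non-decreasing in~$y$ with values in $[0,1]$. In case~(ii), $q$ is continuous at~$0$,
so its variation is at most $\int_0^\infty|p(y)+yp'(y)|\,dy\leq2\Gamma$. (A function that is
differentiable at every point of a compact interval, with integrable derivative, is an
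indefinite integral of that derivative; see \citealp[Theorem~7.21]{Rud87}.)

Now $P_\tau(\{j\})-P_\sigma(\{j\})=r_j-r_{j+1}$. Replacing $g$ by $g-\frac12$, we bound the
left-hand side of~(a) by
\[
\frac12\sum_{j\geq0}|r_j-r_{j+1}|
\,\leq\,\frac12\int_\sigma^\tau\sum_{j\geq0}
\Big|q\Big(\frac js\Big)-q\Big(\frac{j+1}s\Big)\Big|\,\frac{ds}s
\,\leq\,\Gamma\ln\frac\tau\sigma.
\]

(b) The distance in question is the sum of $\ln(1+1/j)\leq1/j$ over all integers $j$ with
$\sigma Y<j\leq\tau Y$. By \eqref{cross}, its mean is at most
\[
\sum_{j\geq1}\frac{r_j}{j}
\,=\,\int_\sigma^\tau\sum_{j\geq1}\frac1s\,p\Big(\frac js\Big)\,\frac{ds}s
\,\leq\,\gamma\ln\frac\tau\sigma,
\]
because $s^{-1}p(j/s)\leq\int_{(j-1)/s}^{j/s}\sup_{y\geq x}p(y)\,dx$.

(c) Put $W=\ln(\fl{\sigma Y}+1)-\ln(\sigma+1)$. From
$\fl{\sigma Y}+1\leq(\sigma+1)\max\{Y,1\}$ we get $W^+\leq\ln^+(Y)$. Each value of
$\fl{\sigma Y}+1$ has probability at most $\|p\|_\infty/\sigma$, so
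\[
EW^-\,\leq\,\frac{\|p\|_\infty}{\sigma}\sum_{1\leq j\leq\sigma+1}\int_j^{\sigma+1}\frac{dx}{x}
\,=\,\frac{\|p\|_\infty}{\sigma}\int_1^{\sigma+1}\frac{\fl{x}}{x}\,dx
\,\leq\,\|p\|_\infty.\qedhere
\]
\end{proof}

\end{document}
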